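# Laughlin States and a Fractional Charge Pump on a Twisted Synthetic Hall Torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show theoretically that the three-state synthetic Hall torus can host the bosonic Laughlin state of a two-dimensional torus of any size and shape, using only spin-independent contact interactions. Modulating the microwave link over one revival period of the ring closes the torus with a twist, so that the ring winds densely over its surface. A brief interaction window then acts as the Haldane pseudopotential. We prove that the stroboscopic Hamiltonian has a gapped ground doublet that equals the Laughlin doublet up to an exponentially small error, from very weak to infinite repulsion. Few-body density correlations in the window cannot tell the two states apart. The doublet has Chern number one, and one axial flux quantum exchanges its members and pumps half an atom. The width of a synthetic Hall torus is therefore not limited by the number of spin states.

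---

Internal states of an atom can serve as the sites of an extra dimension, with laser phases supplying a magnetic flux [1]. Closing this dimension gives a Hall cylinder, on which Laughlin's pump has been observed [2]. Bending the real dimension into a ring gives a Hall torus [3]. Chien *et al.* recently built such a torus with two flux quanta and a weakly interacting condensate [4]. They observed two density peaks that advance by half a turn per axial flux quantum, and named fractional quantum Hall states as a goal.

A torus is where the topological order of those states appears, as a ground-state degeneracy invisible to local probes [5]. Synthetic tori face two obstacles. A few spin states make the torus thin, and atoms at the same position interact however far apart their synthetic sites are. The fractional pumps predicted so far accordingly rest on crystals [6–9], which lack topological order [8]. Fermionic Laughlin states on thin tori are now known to be connected to product states [10]. Numerical work shows that an interaction of infinite synthetic range turns the bosonic Laughlin state into a trivial density wave, although the degeneracy and Chern number survive [11]. Proposed remedies separate the spin states in space [11] or address their interactions one at a time [12]. The width of the sample then remains the number of internal states.

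In this Letter, we remove both obstacles while keeping the ring and the three-state coupling scheme of Ref. [4]. We raise the Raman winding number, modulate the microwave amplitude, and switch the interaction on once per cycle. The ground states of the stroboscopic Hamiltonian are then the Laughlin wave functions [13] on a torus of chosen shape, for example a square whose side grows as $\sqrt N$ for $N$ atoms. We derive explicit bounds on the gap and the error, and obtain a half-quantized pump. The work is analytical, and all proofs are in the Supplemental Material.

We first specify the model. With $\hbar=1$, a boson at angle $\phi$ with orbital angular momentum (OAM) $l$ has kinetic energy $E_0l^2$. The interaction is $g(t)W$, where $W=\sum_{i<j}\delta(\phi_i-\phi_j)$. The spin states are coupled by

$$
V=\Big[\frac{\Omega}{\sqrt2}e^{in\phi}\big(|1\rangle\langle0|+|0\rangle\langle-1|\big)+\frac{\Omega_{\rm mw}(t)}{2}e^{-i\theta}|-1\rangle\langle1|+{\rm H.c.}\Big]-\omega_q|0\rangle\langle0| . \tag{1}
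$$

Here $\theta$ is the axial flux, and $N_\phi=2n$ flux quanta pierce the surface. The experiment has $n=1$. We take $n=N\ge2$, so the filling is $1/2$, and define $E_r=N_\phi^2E_0$. Strong Raman coupling locks every atom into one dressed spinor. The microwave then acts as the potential $\frac14\Omega_{\rm mw}(t)\cos(N_\phi\phi-\theta)$.

Each cycle has two stages. The first lasts one revival period, $T=2\pi/E_0$, with $g=0$ and the weak microwave waveform

$$
\Omega_{\rm mw}(t)=-\frac{8E_rt_g}{T}\sum_{x\in\mathbb Z/N_\phi}J(x)\cos\big[2E_rx(t-t_*)\big]. \tag{2}
$$

The second is a short window of length $t_g$, with the microwave off and the interaction equal to $g$. Free motion over a time $T$ is the identity. For small $t_g$, one cycle therefore acts as $e^{-it_gH}$ up to a phase, with

$$
H=\sum_jh_j+gW,\qquad
\frac{h}{E_r}=\sum_l(\kappa^2+M)|l\rangle\langle l|-\sum_l\Big[J(x)e^{2iE_rt_*x-i\theta}|l+N_\phi\rangle\langle l|+{\rm H.c.}\Big]. \tag{3}
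$$

Here $\kappa=l/N_\phi$, $x=\kappa+\frac12$, and $M$ is an energy offset. Resonant kicked rotors use the revival in a similar way to produce Harper spectra [14], and multi-tone control of individual momentum links was proposed in Ref. [15].

We choose the amplitudes so that the lowest band is Gaussian in $\kappa$. For a parameter $0<a\le1$, set

$$
M=\frac{\pi^2}{4a^2}-\frac1{2a},\qquad \rho(\kappa)=(\kappa^2+M)e^{-a\kappa^2},\qquad
J(x)=e^{a(x^2+1/4)}\sum_{j=0}^\infty(-1)^j\rho\big(|x|+\tfrac12+j\big). \tag{4}
$$

Then $h$ differs from a nonnegative operator $h_*$ by at most

$$
b=90\,a^{-5/2}e^{-9\pi^2/4a}E_r , \tag{5}
$$

which is about $2\times10^{-8}E_r$ already at $a=1$. At $\theta=0$, the kernel of $h_*$ is spanned by the $N_\phi$ functions

$$
u_r(\phi)=\sum_{l\equiv r\ ({\rm mod}\ N_\phi)}e^{i\pi\tau l^2/N_\phi+il\phi},\qquad \tau=\frac{2E_rt_*+ia}{2\pi N_\phi}. \tag{6}
$$

These are the lowest-Landau-level orbitals of the torus with periods $2\pi$ and $2\pi\tau$ and magnetic length $\sigma=\sqrt a/N_\phi$, evaluated on the real axis. The ring is a closed line on this torus, and its successive passes are only $\sqrt a\,\sigma$ apart. For $t_*=0$ the torus is a thin rectangle. A delay $t_*$ twists it, and the twist can make it thick. Indeed, choose any shape $\tau_0$ and an integer $p$, and set $a$ and $t_*$ so that

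$$
\tau=\frac1{p-\tau_0}. \tag{7}
$$

Then $\mathbb Z+\tau\mathbb Z=\tau(\mathbb Z+\tau_0\mathbb Z)$, so the torus has shape $\tau_0$, while $a\to0$ as $p$ grows. For $\tau_0=i$ it is a square of side $\sqrt{4\pi N}\,\sigma$, and $a=4\pi N/(p^2+1)$.

Physically, the delayed microwave link moves an atom through an angle $2\pi\,{\rm Re}\,\tau\approx2\pi/p$ as seen from the interaction window. The ring thus behaves as about $p$ coupled wires [16,17], and collisions occur only within a wire. This long hop is why a one-dimensional gas can carry a two-dimensional state. Landau-level states have been restricted to lattices [18], wires [17], and a circle [19] before, and driven one-dimensional gases have been mapped to phase-space lattices [20]. The new step here is to use free motion to twist the torus, so that a single ring samples all of it.

We now state the main result. Let $H_L=4\pi\sigma^2\sum_{i<j}\delta^2(\mathbf r_i-\mathbf r_j)$ be the Haldane pseudopotential in the lowest Landau level of this torus. Let $\gamma>0$ be the smaller of 1 and its lowest nonzero eigenvalue. This number depends on $N$ and $\tau_0$, but not on $p$. The zero modes of $H_L$ are the two Laughlin states [13]

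$$
\Psi_s=\Theta_s(Z)\prod_{i<j}\vartheta_1(z_i-z_j|\tau)^2,\qquad \Theta_s(Z)=\sum_{m\equiv s\ ({\rm mod}\ 2)}e^{i\pi\tau m^2/2+2\pi imZ}, \tag{8}
$$

where $s=0,1$ and $Z=\sum_jz_j$. On the ring, $z_j=\phi_j/2\pi$. Assume that $a\le\min\{1,\pi^2/\ln(400N)\}$ and $0<g\le\infty$, and define

$$
\Gamma=\frac{\gamma}{26}\min\Big\{gN_\phi,\ \frac{a^2E_r}{60N}\Big\}. \tag{9}
$$

*If $\Gamma>2Nb$, then $H$ has exactly two eigenvalues in $[-Nb,Nb]$, and the rest of its spectrum lies at or above $\Gamma-Nb$. Every normalized combination of the states (8) has weight at most $[Nb/(\Gamma-Nb)]^2$ outside this doublet.*

The statement concerns the full Hamiltonian (3), including all higher bands. For any fixed $N$, $\tau_0$ and $g$, the hypotheses hold for large $p$, and the error vanishes faster than any power of $1/p$. As an example, take $N=8$, $\tau_0=i$ and $p=12$. Then $a\approx0.69$, the torus is ten magnetic lengths wide in both directions, and $Nb/\Gamma<10^{-6}/\gamma$ for all $g\ge0.017E_0$.

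Degeneracy and a Chern number alone do not exclude a crystal [11], but here the wave function itself is identified. We can also check directly that the density does not distinguish the states. On the square torus, every combination of the states (8) has a ring density $n_1$ in the interaction window that obeys

$$
\Big|\frac{n_1(\phi)}{N/2\pi}-1\Big|\le6e^{-\pi N/4}+5Ne^{-\pi^2/a}. \tag{10}
$$

A similar bound shows that all states of the doublet share their $k$-point density correlations for fixed $k$. A pinning potential applied in the window therefore causes only an exponentially small first-order splitting.

Although the density has no modulation to follow, the axial flux still pumps. Under a slow increase of $\theta$ by $2\pi$, the geometric evolution of the doublet is exactly ${\rm diag}(1,-1)$. It exchanges $\Psi_\pm=\Psi_0\pm\Psi_1$, provided the ramp is short compared with $1/Nb$.

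This exchange can be imaged. At a time $t_*$ after the window, the atoms refocus into $N_\phi$ Gaussian orbitals labeled by $k$. In this basis $\Psi_+$ contains only configurations with $\sum_jk_j\equiv0$, and $\Psi_-$ only those with $\sum_jk_j\equiv N$, modulo $2N$. The polarization $\sum_jk_j/N_\phi$ thus changes by $1/2$ per flux quantum. Consistently, the many-body Chern number [21] of the doublet is exactly one, or $1/2$ per state. This pumped charge is stroboscopic: it excludes the whole turns that atoms make during each revival.

We have shown that a ring with three spin states and spin-independent collisions can realize the Laughlin doublet of a thick torus and its fractional pump. The result is a theoretical proposal with three limitations. First, Eq. (3) holds in the ordered limits $\Omega\to\infty$ and $t_g\to0$ of an ideal one-dimensional ring with a switchable interaction. We do not estimate the required $\Omega$, the tolerance to roughness, or the preparation time. Second, "ground state" refers to the stroboscopic Hamiltonian. Third, the gap is inherited from $\gamma$. Size-independent bounds have recently been proved for fermionic pseudopotentials on the sphere [22,23] and the thin torus [10], but we neither prove nor assume one for the bosonic square torus. If $\gamma$ and $g/E_r$ fall no faster than a power of $N$, then $a\sim1/\ln N$ suffices. Since the delay and the waveform set the torus shape, the scheme also offers a way to deform the geometry of a fractional quantum Hall state in time.

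---

# Supplemental Material

## Formalism of the atoms dressed by Raman and modulated microwave fields

### Strong Raman coupling

The Raman term in Eq. (1) is $\Omega\tilde F$, with $\tilde F=e^{in\phi F_z}F_xe^{-in\phi F_z}$. Its lowest eigenvector is

$$
\xi(\phi)=\big(e^{in\phi}/2,\ -1/\sqrt2,\ e^{-in\phi}/2\big)^{\rm T}.
$$

For constant $\Omega_{\rm mw}$ and $g$, the many-body Hamiltonian shifted by $N\Omega$ increases with $\Omega$, because $\tilde F+1\ge0$. By monotone convergence of closed quadratic forms [24], its resolvent converges strongly to that of the form restricted to the states $f(\phi_1,\dots,\phi_N)\prod_j\xi(\phi_j)$. The propagators then converge strongly on these states. The continuous waveform (2) can be approximated by step functions with a propagator error that is uniform in $\Omega$, so the conclusion holds for it too.

Since $\langle\xi|\partial_\phi\xi\rangle=0$ and $\|\partial_\phi\xi\|^2=n^2/2$, the restricted Hamiltonian is, up to a constant,

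$$
K+\frac{\Omega_{\rm mw}(t)}4\sum_j\cos(N_\phi\phi_j-\theta)+g(t)W,\qquad K=E_0\sum_jl_j^2 . \tag{S1}
$$

### Stroboscopic Hamiltonian

The transition $l\to l+N_\phi$ has frequency $2E_rx$. These frequencies are distinct integer multiples of $E_0$. The function $J$ is even, and Eq. (S5) below shows that it is summable. Equation (2) therefore gives

$$
\frac18\int_0^T\Omega_{\rm mw}(t)\,e^{2iE_rxt}\,dt=-t_gE_rJ(x)e^{2iE_rt_*x}.
$$

Let $\bar V$ be the hopping part of Eq. (3), summed over atoms, and let $A=K+gW$ with $g$ finite. Using $e^{-iKT}=1$ and the Dyson series, the cycle propagator is

$$
U=e^{-it_gA}\big[1-it_g\bar V+O(t_g^2)\big],
$$

with the remainder bounded in operator norm. Dropping the offset, $H=A+\bar V$, and Duhamel's formula gives

$$
e^{-it_gH}=e^{-it_gA}\Big[1-i\int_0^{t_g}e^{isA}\bar Ve^{-isH}ds\Big].
$$

The form norms of $A$ and $H$ are equivalent to the first Sobolev norm $\|\cdot\|_1$, in which $\bar V$ is bounded. The inequality $|e^{iu}-1|^2\le2|u|$ then yields $\|(e^{isA}\bar Ve^{-isH}-\bar V)\psi\|\le C\sqrt s\,\|\psi\|_1$. Integrating, and summing over $m$ cycles,

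$$
\|U^m\psi-e^{-imt_gH}\psi\|\le C\,(mt_g)\sqrt{t_g}\,\|\psi\|_1 , \tag{S2}
$$

where $C$ does not depend on $m$ or $t_g$. The same estimate applies when $\theta$ is stepped between cycles over a finite range, because the steps change the energy by a bounded total amount.

## Flat band of the twisted torus

The parameters $t_*$ and $\theta$ enter $h$ through conjugation by $e^{iE_rt_*\kappa^2-i\theta\kappa}$, which commutes with $l$. We may therefore set them to zero in this section. The operator $h$ splits into $N_\phi$ chains, $\kappa\in\kappa_0+\mathbb Z$ with $|\kappa_0|\le\frac12$.

Let $c(\kappa)=e^{-a\kappa^2/2}$ and

$$
w(x)=J(x)\,c(x+\tfrac12)\,c(x-\tfrac12)=\sum_{j\ge0}(-1)^j\rho(|x|+\tfrac12+j).
$$

Writing $\psi=cf$ on a chain,

$$
\frac{\langle\psi|h|\psi\rangle}{E_r}=\sum_xw(x)\,\big|f(x+\tfrac12)-f(x-\tfrac12)\big|^2+\sum_\kappa d(\kappa)|f(\kappa)|^2, \tag{S3}
$$

where $d(\kappa)=\rho(\kappa)-w(\kappa+\frac12)-w(\kappa-\frac12)$. The first sum defines $h_*/E_r$.

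For $|\kappa|\ge\frac12$ the alternating series telescope and $d=0$. For $|\kappa|<\frac12$, Poisson summation gives

$$
d(\kappa)=\sum_{j\in\mathbb Z}(-1)^j\rho(\kappa+j)=\frac{\pi^{5/2}}{4a^{5/2}}\sum_{m\ {\rm odd}}(1-m^2)\,e^{-\pi^2m^2/4a}e^{i\pi m\kappa}. \tag{S4}
$$

Our choice of $M$ has cancelled the terms $m=\pm1$. The operator $h-h_*$ is diagonal, with entries $E_rd/c^2$. The terms $m=\pm3$ bound it by $4\pi^{5/2}e^{1/4}a^{-5/2}e^{-9\pi^2/4a}E_r$, and the others add a relative amount below $10^{-16}$. Since $4\pi^{5/2}e^{1/4}<89.9$, we obtain $\|h-h_*\|\le b$.

For $a\le1$ we have $1.967\le a^2M\le2.468$. Hence $\rho$ decreases on $[0,\infty)$. For $\kappa\ge\frac12$,

$$
\frac{\rho(\kappa+1)}{\rho(\kappa)}\le e^{-(a-1/M)(2\kappa+1)}\le\lambda\equiv e^{-0.98a}.
$$

It follows that $(1-\lambda)\rho(|x|+\frac12)\le w(x)\le\rho(|x|+\frac12)$. In particular,

$$
0<J(x)\le\big[(|x|+\tfrac12)^2+M\big]e^{-a|x|}\le M+0.9/a^2 . \tag{S5}
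$$

Thus $h_*\ge0$, and its kernel consists of the functions with $f$ constant on each chain. Restoring $t_*$ gives Eq. (6).

To bound the gap of $h_*$, write $f_j=f(\kappa_0+j)$ and $\rho_j=\rho(\kappa_0+j)$. For $j\ge1$,

$$
\sqrt{\rho_j}\,|f_j-f_0|\le\sum_{i=1}^j\lambda^{(j-i)/2}\sqrt{\rho_i}\,|f_i-f_{i-1}|,
$$

and likewise for $j\le-1$. Young's convolution inequality and the lower bound on $w$ give

$$
\langle\psi|h_*|\psi\rangle\ge E_r(1-\lambda)(1-\sqrt\lambda)^2\sum_j\rho_j|f_j-f_0|^2\ge\frac{a^3M}{11}E_r\,\|\psi-f_0c\|^2 .
$$

The last step uses $\rho\ge Mc^2$, and the fact that $(1-\lambda)(1-\sqrt\lambda)^2/a^3$ decreases with $a$ and exceeds $1/11$ at $a=1$. With $P$ the projector onto the kernel,

$$
h_*\ge\tfrac16aE_r\,(1-P). \tag{S6}
$$

We also need a pointwise bound outside the band. Equation (S5) gives $\kappa^2\le h_*/E_r+5/a^2$. If $P\psi=0$, this and Eq. (S6) imply

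$$
\|\psi\|^2\le\frac{6\langle h_*\rangle}{aE_r},\qquad\|\partial_\phi\psi\|^2\le\frac{31N_\phi^2\langle h_*\rangle}{a^3E_r},
$$

where $\langle h_*\rangle=\langle\psi|h_*|\psi\rangle$. On a circle, $\sup|\psi|^2\le\|\psi\|^2/2\pi+\|\psi\|\,\|\partial_\phi\psi\|$. Therefore

$$
\sup_\phi|\psi(\phi)|^2\le C_1\langle h_*\rangle,\qquad C_1=\frac{15N_\phi}{a^2E_r}. \tag{S7}
$$

## Contact interaction on the ring and on the torus

### Comparison of norms and energies

Continue $u_r$ to $\zeta=\phi+iy$. The torus has height $Y=2\pi\,{\rm Im}\,\tau=N_\phi\sigma^2$. We normalize its Landau-level inner product as

$$
\|u\|_{\rm T}^2=\frac1Y\int_0^Ydy\int_0^{2\pi}d\phi\,|u(\zeta)|^2e^{-y^2/\sigma^2}.
$$

The $u_r$ are orthogonal both on the ring and on the torus. Completing the square in $y$ gives $\|u_r\|_{\rm T}^2=2\pi\sqrt{\pi/a}$. On the ring, $\|u_r\|^2=2\pi\sum_je^{-a(j+r/N_\phi)^2}$. Poisson summation then shows that, for every $u$ in the band,

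$$
1-\eta(a)\le\frac{\|u\|^2}{\|u\|_{\rm T}^2}\le1+\eta(a),\qquad\eta(a)=2\sum_{m\ge1}e^{-\pi^2m^2/a}. \tag{S8}
$$

For a two-atom band state $F$, the function $F(\zeta,\zeta)$ is a theta function with the same $\tau$ and flux $2N_\phi$. The same calculation applies with $\sigma^2\to\sigma^2/2$ and $a\to2a$. Hence, within factors $1\pm\eta(2a)$,

$$
\int_0^{2\pi}|F(\phi,\phi)|^2d\phi\simeq\frac1Y\int d^2\zeta\,|F(\zeta,\zeta)|^2e^{-2y^2/\sigma^2}=Y\,\langle F|\delta^2(\mathbf r_1-\mathbf r_2)|F\rangle_{\rm T}. \tag{S9}
$$

Now apply Eq. (S9) to each pair and Eq. (S8) to the other atoms, and use $Y/4\pi\sigma^2=N_\phi/4\pi$. On the $N$-atom band space, $W$ and $H_L$ have the same kernel, and their Rayleigh quotients obey

$$
\frac{\langle\Psi|W|\Psi\rangle}{\|\Psi\|^2}\ge[1-\eta(2a)]\Big[\frac{1-\eta(a)}{1+\eta(a)}\Big]^N\frac{N_\phi}{4\pi}\,\frac{\langle\Psi|H_L|\Psi\rangle_{\rm T}}{\|\Psi\|_{\rm T}^2}.
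$$

Our condition on $a$ gives $\eta(2a)<0.0145$ and $N\eta(a)<0.0051$, so the product of the two brackets exceeds $0.97$. By the min-max principle, the lowest nonzero eigenvalue of $W$ in the band is at least

$$
0.97\,\gamma N_\phi/4\pi. \tag{S10}
$$

### Zero modes

We recall the standard count [13], with $z=\zeta/2\pi$. A band state is periodic in each $z_i$ and acquires the factor $e^{-i\pi N_\phi\tau-2\pi iN_\phi z_i}$ under $z_i\to z_i+\tau$. A symmetric zero mode vanishes to second order at $z_i=z_j$. Its quotient $G$ by $\prod_{i<j}\vartheta_1(z_i-z_j|\tau)^2$ is therefore entire.

For $N_\phi=2N$, $G$ is periodic and acquires the factor $e^{-2\pi i\tau-4\pi iZ}$ under $z_i\to z_i+\tau$. Thus $G(\dots,z_i+t,\dots,z_j-t,\dots)$ is entire and doubly periodic in $t$, and so is constant. Hence $G$ depends only on $Z$, and is a combination of $\Theta_0$ and $\Theta_1$. Conversely, both states (8) lie in the band and vanish at contact.

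## Many-body gap

Let $H_0=\sum_jh_{*,j}$ and $H_*=H_0+gW$. Both terms annihilate the states (8). Let $D$ denote restriction to $\phi_1=\phi_2$, and decompose

$$
\Psi=P_1P_2\Psi+(1-P_1)\Psi+P_1(1-P_2)\Psi .
$$

Apply Eq. (S7) to the second term in the variable $\phi_1$, and to the third in $\phi_2$. This gives

$$
\|DP_1P_2\Psi\|^2\le2\|D\Psi\|^2+4C_1\langle\Psi|h_{*,1}+h_{*,2}|\Psi\rangle .
$$

Summing over pairs,

$$
W_P\equiv\sum_{i<j}P_iP_j\,\delta(\phi_i-\phi_j)\,P_iP_j\le2W+4C_1(N-1)H_0 .
$$

Set $g'=\min\{g,\,1/(4NC_1)\}$. Since $W\ge0$,

$$
H_*\ge H_0+g'W\ge\tfrac12H_0+\tfrac12g'W_P . \tag{S11}
$$

The right-hand side commutes with $\prod_jP_j$. Outside the band space it is at least $aE_r/12$, by Eq. (S6). Inside, it has a two-dimensional kernel, and by Eq. (S10) its next eigenvalue is at least $0.97\,g'\gamma N_\phi/8\pi$. Both bounds exceed $\Gamma$. The kernel of $H_*$ is therefore exactly the Laughlin doublet, and its gap is at least $\Gamma$.

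Finally, $\|H-H_*\|\le Nb$, so the min-max principle gives the stated spectrum. For a normalized Laughlin state, $\|H\Psi\|\le Nb$. Its component outside the doublet of $H$ thus has norm at most $Nb/(\Gamma-Nb)$. This proves the main result.

## Charge pump and density correlations

### Exchange of the two states

Let $L=\sum_jl_j$ and $\mathcal R(\theta)=e^{-i\theta L/N_\phi}$. Then $H(\theta)=\mathcal R(\theta)H(0)\mathcal R(\theta)^\dagger$, and $H$ conserves $L$ modulo $2N$. The state $\Psi_s$ has $L\equiv sN$. By continuity from $H_*$, the doublet of $H$ has one nondegenerate state in each of these two sectors.

The reflection $l\to-l$ commutes with $H(0)$ and preserves each sector, so $\langle L\rangle=0$ in both states. The rotation $\mathcal R(\theta)$ is therefore their parallel transport, and the holonomy is $\mathcal R(2\pi)=(-1)^s$.

The magnetic translation $(Su)(z)=e^{i\pi\tau/N_\phi+2\pi iz}u(z+\tau/N_\phi)$ maps $u_r$ to $u_{r+1}$. Substitution in Eq. (8) shows that $S^{\otimes N}$ exchanges $\Psi_0$ and $\Psi_1$, so $S^{\otimes N}\Psi_\pm=\pm\Psi_\pm$.

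The orbitals $v_k=\sum_re^{-2\pi ikr/N_\phi}u_r$ satisfy $Sv_k=e^{2\pi ik/N_\phi}v_k$. After free evolution for a time $t_*$, they are periodized Gaussians of width $\sigma$ centered at $2\pi k/N_\phi$. Their overlaps are of order $e^{-\pi^2/a}$. Expanding $\Psi_\pm$ in these orbitals gives $e^{2\pi i\sum_jk_j/N_\phi}=\pm1$, which is the selection rule in the main text.

### Chern number

Introduce a twist $\alpha$ by setting $\kappa=(l-\alpha/2\pi)/N_\phi$ in Eq. (3). This shifts $\kappa_0$, on which none of our bounds depend. The band functions become $u_r(\phi-\tau\alpha/N_\phi)$, which moves the ring to a parallel line on the same torus and changes only phases in the Poisson sums. The doublet, with projector $\Pi$, thus stays isolated for all $\theta$ and $\alpha$.

At fixed $\alpha$, parallel transport in $\theta$ is $\mathcal R(\theta)e^{i\theta\Pi L\Pi/N_\phi}$. The determinant of the holonomy is

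$$
\det\nolimits_\Pi\mathcal R(2\pi)\ \exp\big[2\pi i\,{\rm Tr}(\Pi L)/N_\phi\big]. \tag{S12}
$$

The first factor takes discrete values, so it is constant in $\alpha$. Increasing $\alpha$ by $2\pi$ conjugates $H$ by $e^{i\sum_j\phi_j}$. This raises $L$ by $N$, and hence ${\rm Tr}(\Pi L)$ by $2N=N_\phi$. The phase of Eq. (S12) winds exactly once, so the Chern number is one.

### Density correlations

Take $\tau_0=i$. The reciprocal lattice $\Lambda^*$ then has $\sigma^2q^2=\pi|\mathbf m|^2/N$ with $\mathbf m\in\mathbb Z^2$. In the lowest Landau level, $e^{i\mathbf q\cdot\mathbf r}$ projects to $e^{-\sigma^2q^2/4}$ times a unitary magnetic translation. The $k$-point density on the torus, divided by the $k$th power of the mean density, is therefore

$$
\sum_{\mathbf q_1,\dots,\mathbf q_k\in\Lambda^*}e^{i\sum_i\mathbf q_i\cdot\mathbf r_i}\,e^{-\sigma^2\sum_iq_i^2/4}\,\langle O_{\mathbf q_1\dots\mathbf q_k}\rangle_{\rm T},\qquad\|O\|\le1 . \tag{S13}
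$$

The translations $\mathcal R(2\pi)$ and $S^{\otimes N}$ act on the Laughlin doublet as two Pauli matrices. Their squares act trivially, so $\langle O\rangle_{\rm T}=0$ unless $\mathbf q=\sum_i\mathbf q_i$ lies in $N\Lambda^*$. For $\mathbf q=0$, $O$ commutes with both and is a scalar on the doublet. All remaining terms have $\sigma^2\sum_iq_i^2\ge\sigma^2q^2/k\ge\pi N/k$.

For $k=1$, these terms sum to at most $\sum_{\mathbf m\ne0}e^{-\pi N|\mathbf m|^2/4}\le5e^{-\pi N/4}$. For general $k$, they sum to at most $(15N)^ke^{-\pi N/8k}$, because $\sum_{\mathbf q\in\Lambda^*}e^{-\sigma^2q^2/8}\le(1+\sqrt{8N})^2\le15N$.

By Eq. (S8), the correlation $n_k$ on the ring, in units of $(N/2\pi)^k$, equals Eq. (S13) at $y=0$ up to a factor within $[(1+\eta)/(1-\eta)]^{\pm N}$, where $\eta=\eta(a)$. That factor differs from one by at most $4.1Ne^{-\pi^2/a}$. This proves Eq. (10). It also shows that, for any two states of the Laughlin doublet,

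$$
\frac{|n_k-n_k'|}{(N/2\pi)^k}\le(15N)^k\big[2e^{-\pi N/8k}+9Ne^{-\pi^2/a}\big]. \tag{S14}
$$

## References

[1] A. Celi *et al.*, Phys. Rev. Lett. **112**, 043001 (2014).

[2] A. Fabre, J.-B. Bouhiron, T. Satoor, R. Lopes, and S. Nascimbene, Phys. Rev. Lett. **128**, 173202 (2022).

[3] Y. Yan, S.-L. Zhang, S. Choudhury, and Q. Zhou, Phys. Rev. Lett. **123**, 260405 (2019).

[4] T.-H. Chien *et al.*, arXiv:2602.14549.

[5] X.-G. Wen and Q. Niu, Phys. Rev. B **41**, 9377 (1990).

[6] S. Barbarino, L. Taddia, D. Rossini, L. Mazza, and R. Fazio, Nat. Commun. **6**, 8134 (2015).

[7] T.-S. Zeng, C. Wang, and H. Zhai, Phys. Rev. Lett. **115**, 095302 (2015).

[8] L. Taddia, E. Cornfeld, D. Rossini, L. Mazza, E. Sela, and R. Fazio, Phys. Rev. Lett. **118**, 230402 (2017).

[9] T. Y. Saito and S. Furukawa, Phys. Rev. A **95**, 043613 (2017).

[10] M. Lemm, B. Nachtergaele, S. Schraven, S. Warzel, and A. Young, arXiv:2612.19449.

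[11] P. L. Geraghty, A. Nardin, L. Mazza, and M. Rizzi, arXiv:2603.16724.

[12] L. Barbiero, L. Chomaz, S. Nascimbene, and N. Goldman, Phys. Rev. Res. **2**, 043340 (2020).

[13] F. D. M. Haldane and E. H. Rezayi, Phys. Rev. B **31**, 2529 (1985).

[14] J. Wang and J. Gong, Phys. Rev. A **77**, 031405(R) (2008).

[15] B. Gadway, Phys. Rev. A **92**, 043606 (2015).

[16] C. L. Kane, R. Mukhopadhyay, and T. C. Lubensky, Phys. Rev. Lett. **88**, 036401 (2002).

[17] J. C. Budich, A. Elben, M. Łącki, A. Sterdyniak, M. A. Baranov, and P. Zoller, Phys. Rev. A **95**, 043632 (2017).

[18] E. Kapit and E. Mueller, Phys. Rev. Lett. **105**, 215303 (2010).

[19] E. J. Bergholtz and A. Karlhede, arXiv:0902.0167.

[20] P. Liang, M. Marthaler, and L. Guo, arXiv:1710.09716.

[21] Q. Niu, D. J. Thouless, and Y.-S. Wu, Phys. Rev. B **31**, 3372 (1985).

[22] OpenAI, *A Fock-space inequality and the Laughlin spectral gap*, preprint (2026).

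[23] M. G. Scheer and E. Khalaf, arXiv:2610.18854.

[24] B. Simon, J. Funct. Anal. **28**, 377 (1978).
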